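\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\m}{\mathfrak m}
\newcommand{\q}{\mathfrak q}
\newcommand{\fP}{\mathfrak P}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\begin{document}

\title[Sharp bounds for integrally closed rings]
{Sharp local bounds for integrally closed rings in birational extensions of Noetherian local domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be an integrally closed local Noetherian domain and $f$ a nonzero nonunit of $D$. We study the least $n$ such that every integrally closed ring between $D$ and $D_f$ is locally the intersection of a localization of $D_f$ with $n$ valuation rings. Olberding and Tartarone proved that $n=1$ for certain regular parameters of two-dimensional regular local rings, and left open whether $n$ is always finite in dimension two. We prove that $n$ is finite if and only if $\dim D\le 2$, with no excellence hypothesis. When $D$ is analytically normal of dimension two, we show that $n$ is the size of a largest bond in a graph attached to an embedded resolution of $f$. For a two-dimensional regular local ring of any characteristic, and for any $f$, it follows that $n$ is the number of analytic branches of $f$.
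\end{abstract}

\maketitle

\section{Introduction}

An integrally closed domain is an intersection of valuation rings, usually of infinitely many. This article concerns the number of them that are needed locally once a fixed overring is allowed in the intersection. Let $(D,\m)$ be an integrally closed local Noetherian domain, let $0\ne f\in\m$, and write $D_f=D[1/f]$. We attach two numbers to these data.

The first, $\val(D,f)$, is the least positive integer $n$ with the following property: for every integrally closed ring $H$ between $D$ and $D_f$ and every prime ideal $M$ of $H$, there are valuation overrings $V_1,\dots,V_n$ of $H$ such that
$$H_M=V_1\cap\cdots\cap V_n\cap (D_f)_M .$$
Here $(D_f)_M$ is the localization of $D_f$ at $H\setminus M$. If there is no such $n$, we put $\val(D,f)=\infty$. The second, $\fib(D,f)$, is the supremum of the number of height one primes of $H$ that lie over $\m$ and are contained in a common maximal ideal, as $H$ ranges over the integral closures of the finitely generated $D$-subalgebras of $D_f$.

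In the language of Olberding and Tartarone \cite{OT}, these are the optimal $n$ for which all intermediate rings are \emph{essentially $n$-valuated}, respectively all finitely generated ones are \emph{essentially $n$-fibered}. For $\dim D=2$, they show in \cite[Theorem 1.1]{OT} that the two numbers agree if $fD$ has prime radical. They also show that $\fib(D,f)$ counts how many components of the closed fiber of a normalized modification can pass through one point of an affine open set containing the locus $f\neq0$.

Their main result \cite[Theorem 1.2]{OT}, which builds on work of Loper and Tartarone \cite{LT} over $\mathbb Z[X]$, is that both numbers equal $1$ under three hypotheses: $D$ is regular of dimension two; $f$ is a regular parameter; and either $D$ is equicharacteristic or $f$ is a prime integer. At the end of their introduction they raise the question of whether a finite bound exists for every two-dimensional $D$ and every $f$, noting that they know no other case. Later work describes the integrally closed local overrings of a two-dimensional regular local ring by connected sets of valuations \cite{HLOT1,HLOT2}, studies one class of such rings in detail \cite{HLOT3}, and classifies the integrally closed Noetherian rings between $\mathbb Z[X]$ and $\mathbb Q[X]$ \cite{CP}. To our knowledge the question has remained open. We answer it affirmatively and show that dimension two is the limit.

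\begin{thm}\label{finite}
Let $(D,\m)$ be an integrally closed local Noetherian domain, and let $0\ne f\in\m$. The following are equivalent.
\begin{itemize}
\item[(1)] $\val(D,f)$ is finite.
\item[(2)] $\fib(D,f)$ is finite.
\item[(3)] $\dim D\le 2$.
\end{itemize}
\end{thm}

Suppose now that $\dim D=2$ and that $D$ is \emph{analytically normal}, meaning that its completion $\widehat D$ is normal. This holds whenever $D$ is regular or excellent. In this case both numbers can be computed exactly. Choose a resolution of $\Spec\widehat D$ on which the divisor of $f$ has simple normal crossings. Form the dual graph of this divisor, and merge the vertices of all its non-exceptional components into one vertex $\infty$. Call the result $\Gamma$; the details are in (2.3) and (2.5).

The degree $r$ of $\infty$ is the number of minimal primes of $f\widehat D$, that is, the number of analytic branches of $f$. We write $b$ for the first Betti number of $\Gamma-\infty$, the dual graph of the exceptional curve. A \emph{bond} of $\Gamma$ is a partition of the vertices into two nonempty sets, each inducing a connected subgraph. Its \emph{size} is the number of edges joining the two sets, and $\beta(\Gamma)$ denotes the largest size of a bond. Our main result is the following formula.

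\begin{thm}\label{exact}
Let $(D,\m)$ be a two-dimensional analytically normal local Noetherian domain, and let $0\ne f\in\m$. Then
$$\val(D,f)=\fib(D,f)=\beta(\Gamma).$$
This number lies between $r$ and $r+b$, and it equals $1$ if and only if $r=1$ and $b=0$.
\end{thm}

No assumption is made on the characteristic, the residue field or the radical of $fD$. The last assertion identifies all analytically normal $D$ and all $f$ for which the conclusion of \cite[Theorem 1.2]{OT} holds. For regular rings the formula is especially simple.

\begin{cor}\label{regular}
Let $(D,\m)$ be a two-dimensional regular local ring or, more generally, a two-dimensional local Noetherian domain whose completion is normal and has a rational singularity. For every $0\ne f\in\m$, both $\val(D,f)$ and $\fib(D,f)$ equal the number of analytic branches of $f$.
\end{cor}

Thus one valuation suffices for every regular parameter of every two-dimensional regular local ring, including the ramified ones. In $\mathbb C[x,y]_{(x,y)}$ one valuation also suffices for $f=y^2-x^3$, whereas the prime element $f=y^2-x^2-x^3$ requires exactly two. For singular $D$ the cycles of $\Gamma$ matter: Example~\ref{example} shows that every positive integer occurs with $D$ complete and $f$ prime.

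A motivating problem in \cite{OT} is to describe the integrally closed rings between a two-dimensional Noetherian domain and a finitely generated overring. Our results give a local description in that generality. A bar denotes integral closure in the quotient field.

\begin{cor}\label{global}
Let $D$ be a two-dimensional Noetherian domain, and let $B$ be a finitely generated overring of $D$. For every integrally closed ring $H$ between $D$ and $\overline B$ and every prime ideal $M$ of $H$, there are finitely many valuation overrings $V_1,\dots,V_n$ of $H$ with
$$H_M=V_1\cap\cdots\cap V_n\cap \overline B_M .$$
If $D$ is excellent, then $n$ can be chosen to depend only on $D$ and $B$.
\end{cor}

The proof in \cite{OT} reduces to a polynomial ring over a DVR and uses MacLane's key polynomials. We argue on a resolution instead. The curves that map to a point $M$ form a connected set by Zariski's theorem, while the curves at infinity of an affine model are connected to the strict transform of $f$. These two facts produce a bond. Conversely, every bond can be realized by a contraction.

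The geometric tools are classical. The connectedness at infinity is a local form of a well-known property of complements of affine open sets \cite{Goodman}, and related arguments occur for pencils on complex surface singularities \cite{DM}. The contraction uses the semiampleness argument of Zariski and Fujita \cite{Zariski,Fujita}; see \cite[\S6.7]{BLR} and \cite{Schroer} for contractions of relative curves. From \cite{OT} we take the reduction to finitely generated algebras, recalled in Section 3.

Section 4 treats complete rings. Section 5 proves Theorem~\ref{exact}, together with an explicit upper bound for rings that are not analytically normal. For those rings we do not determine the exact values. Section 6 contains the corollaries and examples, and Section 7 treats higher dimension.

\section{Preliminaries}

Except in Corollary~\ref{global}, $(D,\m)$ is an integrally closed local Noetherian domain with residue field $k$ and quotient field $F$, and $0\ne f\in\m$. An overring of a domain is a subring of its quotient field that contains it. The quotient field counts as a valuation overring.

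\medskip

{\bf (2.1)} {\it Models.} A \emph{model of $(D,f)$} is the integral closure $H$ of a finitely generated $D$-subalgebra $B$ of $D_f$. By the Mori--Nagata theorem \cite[(33.10)]{Nagata}, $H$ is a Krull domain and the residue field extensions of $B\subseteq H$ are finite. For a prime $M$ of $H$, let $t(H,M)$ be the number of height one primes $Q$ of $H$ with $f\in Q\subseteq M$. Since $H$ is a Krull domain and $H_f=D_f$, we have
\begin{equation}\label{krull}
H_M=(D_f)_M\cap\bigcap_Q H_Q,
\end{equation}
where $Q$ ranges over these $t(H,M)$ primes.

\medskip

{\bf (2.2)} {\it Models in dimension two.} Let $\dim D=2$, and let $B$ and $H$ be as in (2.1). The dimension inequality \cite[Theorem 15.5]{Mat} gives $\dim H=\dim B\le 2$. It also shows that a height two prime of $H$ lies over $\m$ and has residue field finite over $k$. The ring $H$ is Noetherian by \cite[(33.12)]{Nagata}, although it need not be finite over $B$. If $Q$ is a prime of $H$ over $\m$, then $H/Q$ is a finitely generated $k$-algebra. Indeed, it is integral over $B/(Q\cap B)$, and the extension of quotient fields is finite.

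\medskip

{\bf (2.3)} {\it Good resolutions.} Let $A$ be a two-dimensional complete normal local Noetherian domain, and let $f$ be a nonzero nonunit of $A$. A \emph{good resolution} of $(A,f)$ is a projective birational morphism $X\to\Spec A$, with $X$ regular and integral, whose closed fiber has dimension one and for which the support of $\dv(f)$ is a simple normal crossings divisor. Thus the components of $\dv(f)$ are regular, at most two pass through any point, and they meet transversally.

Good resolutions exist by \cite{Lip78} and \cite[Tag 0BIC]{Stacks}. They are isomorphisms over the punctured spectrum of $A$. Blowing up a closed point of a good resolution gives another one, and finitely many such blow-ups make any given nonzero ideal of $A$ invertible \cite[Tag 0AHH]{Stacks}.

We use Zariski's connectedness theorem in this form: a proper birational morphism of integral Noetherian schemes with normal target has connected fibers \cite[\S4.3]{EGA}. In particular, the closed fiber of $X$ is a connected union of curves, called the \emph{exceptional curves}.

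\medskip

{\bf (2.4)} {\it Intersection numbers.} For a divisor $Z$ and an exceptional curve $E$ on $X$, let $Z\cdot E$ be the degree of $\cO_X(Z)|_E$ over the residue field of $A$. The resulting form on divisors supported in the closed fiber is negative definite \cite[Lemma 14.1]{Lip69}. A line bundle on a closed subscheme of $X$ is ample if it has positive degree on every exceptional curve contained in that subscheme. Indeed, it is then ample on the closed fiber of the subscheme, and \cite[(4.7.1)]{EGA} applies.

\medskip

{\bf (2.5)} {\it The graph of a good resolution.} The graph $\Gamma=\Gamma(X)$ has one vertex for each exceptional curve and one further vertex $\infty$, which represents all the non-exceptional components of $\dv(f)$. It has one edge for each point at which two components of $\dv(f)$ meet, joining the vertices that represent them. Multiple edges are allowed.

A non-exceptional component is the spectrum of the integral closure of $A/P$, where $P$ is a minimal prime of $fA$. As $A/P$ is complete, this integral closure is a DVR. So the component has a single closed point, and there it meets exactly one exceptional curve. Hence $\Gamma$ has no loops, and the degree of $\infty$ is the number $r$ of minimal primes of $fA$. Both $\Gamma$ and $\Gamma-\infty$ are connected. Blowing up a closed point of $X$ subdivides an edge of $\Gamma$ if the point lies on two components of $\dv(f)$, and attaches a leaf otherwise.

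Everything below is proved for an arbitrary good resolution. So it is a consequence of Theorem~\ref{exact} that $\beta(\Gamma)$ does not depend on the choice.

\section{Reduction to finitely generated subalgebras}

The following statement holds in every dimension. It is essentially \cite[Propositions 3.2 and 3.3]{OT}, and we include a short version of the argument.

\begin{prop}\label{reduction}
The number $\val(D,f)$ is the supremum of $t(H,M)$ over all models $H$ of $(D,f)$ and all primes $M$ of $H$. In particular, $\fib(D,f)\le\val(D,f)$.
\end{prop}

\begin{proof}
Let $H$ be a model, and suppose $H_M=V_1\cap\cdots\cap V_n\cap(D_f)_M$. Let $Q$ be a height one prime with $f\in Q\subseteq M$, and localize the equality at $H\setminus Q$. The last term becomes $F$, and each of the others becomes $F$ or the DVR $H_Q$. So $V_i\subseteq H_Q$ for some $i$. The overrings of $V_i$ form a chain, so at most one of them is a DVR. Hence $t(H,M)\le n$.

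Conversely, suppose the supremum is a finite number $n$. Then $n\ge t(D,\m)\geq1$. Let $H$ be any integrally closed ring between $D$ and $D_f$, and let $M$ be a prime of $H$. For a finite subset $\alpha$ of $H$, put $H_\alpha=\overline{D[\alpha]}$ and $M_\alpha=M\cap H_\alpha$. By \eqref{krull} there are valuation rings $V_{i,\alpha}$ of $F$ with
$$(H_\alpha)_{M_\alpha}=V_{1,\alpha}\cap\cdots\cap V_{n,\alpha}\cap(D_f)_{M_\alpha}.$$
Choose an ultrafilter $\mathcal U$ on the set of all $\alpha$ that contains each of the sets $\{\alpha:\alpha\supseteq\alpha_0\}$. Then
$$V_i=\bigl\{x\in F:\{\alpha:x\in V_{i,\alpha}\}\in\mathcal U\bigr\}$$
is a valuation ring of $F$. It contains $H_M$, the directed union of the rings $(H_\alpha)_{M_\alpha}$. If $x\in V_1\cap\cdots\cap V_n\cap(D_f)_M$, then for some $\alpha$ the element $x$ lies in $(D_f)_{M_\alpha}$ and in all the $V_{i,\alpha}$. So $x\in (H_\alpha)_{M_\alpha}\subseteq H_M$. Thus $\val(D,f)\le n$.
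\end{proof}

\section{Bonds of the dual graph}

In this section $(A,\mathfrak n)$ is a two-dimensional complete normal local Noetherian domain, $0\ne f\in\mathfrak n$, and $X$ is a good resolution of $(A,f)$ with graph $\Gamma$. We begin with two combinatorial facts.

\begin{lem}\label{blowup}
If $\Gamma'$ is obtained from $\Gamma$ by attaching a leaf or subdividing an edge, then $\beta(\Gamma')\le\beta(\Gamma)$.
\end{lem}

\begin{proof}
Let $w$ be the new vertex, and let $(S,T)$ be a bond of $\Gamma'$ with $w\in S$. If $S\ne\{w\}$, then $w$ has a neighbor in $S$, and $(S\setminus\{w\},T)$ is a bond of $\Gamma$ of the same size.

Suppose $S=\{w\}$. If $w$ is a leaf, the size is $1$ and there is nothing to prove. Otherwise $w$ subdivides an edge $e$, the size is $2$, and $\Gamma-e$ is connected. Since $e$ is not a loop, it lies in a spanning tree of $\Gamma$. Deleting $e$ from this tree gives a bond of $\Gamma$. This bond is crossed by $e$ and, since $\Gamma-e$ is connected, by a second edge.
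\end{proof}

\begin{lem}\label{betti}
Let $b$ be the first Betti number of $\Gamma-\infty$. Then $r\le\beta(\Gamma)\le r+b$, and $\beta(\Gamma)=1$ if and only if $r=1$ and $b=0$.
\end{lem}

\begin{proof}
Separating $\infty$ from the other vertices gives a bond of size $r$. The first Betti number of $\Gamma$ is $b+r-1$. Given a bond of size $t$, spanning trees of its two sides together with the crossing edges form a connected subgraph with first Betti number $t-1$. So $t\le r+b$. If $b+r-1>0$, then some edge $e$ lies on a cycle, and the last part of the preceding proof gives a bond of size at least $2$.
\end{proof}

The next two propositions show that points of models give bonds, and that bonds give points of models.

\begin{prop}\label{upper}
If $H$ is a model of $(A,f)$ and $M$ is a prime of $H$, then $t(H,M)\le\beta(\Gamma)$.
\end{prop}

\begin{proof}
Let $Q_1,\dots,Q_t$ be the primes counted by $t(H,M)$. We may assume $t\ge2$, so that $M$ has height two. By Lemma~\ref{blowup} we are free to blow up closed points of $X$.

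Write $H=\overline B$ with $B=A[I/f^e]$, where $I$ is an ideal of $A$ containing $f^e$. After blowing up, $I\cO_X$ is invertible. Then $f^{-e}I\cO_X=\cO_X(Z)$ for an effective divisor $Z$ supported in $\dv(f)$. The sheaf $\cO_X(Z)$ is generated by global sections, so
\begin{equation}\label{nef}
Z\cdot E\ge0\quad\text{for every exceptional curve }E.
\end{equation}
The open set $U=X\setminus Z$ is the inverse image of the chart $\Spec B$ under the morphism from $X$ to the blow-up of $I$. Thus $U\to\Spec B$ is proper. As $U$ is normal, we obtain a proper birational morphism $g:U\to\Spec H$.

The fiber $g^{-1}(M)$ is connected. By (2.2) it is proper over $A/\mathfrak n$, so it is a closed subset of the closed fiber of $X$. If it is a point, we blow that point up. We may therefore assume that $g^{-1}(M)$ is the union of a nonempty set $S$ of exceptional curves, which induces a connected subgraph of $\Gamma$. No curve in $S$ meets $Z$.

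Let $T$ be the vertex set of the connected component of $\Gamma-S$ that contains $\infty$. Every component of $\Gamma-S$ is adjacent to $S$, so the complement $T^c$ of $T$ induces a connected subgraph. Hence $(T^c,T)$ is a bond. We show that its size is at least $t$.

Since $H_{Q_i}$ is a DVR, it is the local ring at the generic point of a component $C_i$ of $\dv(f)$, and these components are distinct. As $g$ is closed, $g(C_i\cap U)=V(Q_i)$. So $C_i$ is not in $S$, but it meets a curve of $S$.

We claim that the vertex representing $C_i$ lies in $T$. This is clear if $C_i$ is not exceptional, so suppose it is. A proper curve contained in $U$ is mapped to a point of the affine scheme $\Spec H$. Hence $C_i$ meets $Z$. Let $Z_0$ be the part of $Z$ supported on a connected component of $Z$ that meets $C_i$. If all components of $Z_0$ were exceptional, then \eqref{nef} would give
$$Z_0\cdot Z_0=Z\cdot Z_0\ge0,$$
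contrary to negative definiteness. So $Z_0$ has a non-exceptional component. The components of $Z_0$ therefore provide a path from $C_i$ to $\infty$ that avoids $S$, which proves the claim.

For each $i$, choose a point at which $C_i$ meets a curve of $S$. These points are distinct, because no point lies on three components of $\dv(f)$. They give $t$ edges between $T$ and $T^c$.
\end{proof}

\begin{prop}\label{lower}
There are an integer $e>0$ and an ideal $J$ of $A$, containing $f^e$ and a power of $\mathfrak n$, with the following property. The ring $H'=A[J/f^e]$ is integrally closed, and one of its maximal ideals properly contains $\beta(\Gamma)$ distinct height one primes lying over $\mathfrak n$.
\end{prop}

\begin{proof}
Let $(S,T)$ be a bond of size $n=\beta(\Gamma)$ with $\infty\in T$. Blow up the $n$ points corresponding to the edges between $S$ and $T$, and call the new curves $E_1,\dots,E_n$. We keep the notation $X$ for the new resolution and identify the old curves with their strict transforms. The curves in $S$ have connected union and are disjoint from the curves represented in $T$. Each $E_i$ meets curves of both kinds. The subgraph induced by $T$ is unchanged.

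\smallskip
{\it Step 1: a divisor supported on $T$.} For $E\in T\setminus\{\infty\}$, let $\delta(E)$ be the distance from $E$ to $\infty$ in the subgraph induced by $T$. Let $d$ be the largest of these distances, with $d=0$ if $T=\{\infty\}$. Choose a positive integer $\lambda$ greater than $-E\cdot E$ for all such $E$. Let $C$ be the non-exceptional part of $\dv(f)$, with its multiplicities, and put
$$Z=\lambda^dC+\sum_{E\in T\setminus\{\infty\}}\lambda^{d-\delta(E)}E.$$
Each $E\in T\setminus\{\infty\}$ meets another component of $Z$ whose coefficient is at least $\lambda^{d-\delta(E)+1}$. Therefore
$$Z\cdot E\ge\lambda^{d-\delta(E)}(\lambda+E\cdot E)>0 .$$
By (2.4), $\cO_Z(Z)$ is ample on the scheme $Z$. Moreover $Z\cdot E_i>0$ for all $i$, and the curves of $S$ lie in $U=X\setminus Z$.

\smallskip
{\it Step 2: $\cO_X(jZ)$ is generated by global sections for $j\gg0$.} Consider the exact sequence
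$$0\to\cO_X((j-1)Z)\to\cO_X(jZ)\to\cO_Z(jZ)\to0 .$$
For large $j$, the last sheaf is generated by global sections and has no $H^1$. So the maps $H^1(X,\cO_X((j-1)Z))\to H^1(X,\cO_X(jZ))$ are eventually surjective. These are Noetherian $A$-modules, so the maps are eventually bijective. Then every section of $\cO_Z(jZ)$ lifts to $X$. Thus $\cO_X(jZ)$ is generated by global sections along $Z$, and on $U$ it is generated by the section $1$.

\smallskip
{\it Step 3: the contraction.} Let $L_j=H^0(X,\cO_X(jZ))$, viewed inside the quotient field of $A$. The ring $H'=H^0(U,\cO_X)$ is integrally closed and is the increasing union of the $L_j$. For large $j$, module generators $1,s_1,\dots,s_N$ of $L_j$ define a morphism $\varphi:X\to\mathbb P^N_A$ with $\varphi^{-1}(\mathbb A^N_A)=U$. So $U\to\mathbb A^N_A$ is proper, and $H'$ is finite over $A[s_1,\dots,s_N]$. In particular $H'$ is a finitely generated $A$-algebra. After enlarging $j$ we have $H'=A[L_j]$.

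Let $e=j\lambda^d$ and $J=f^eL_j$. The divisor $jZ-e\dv(f)$ is supported in the closed fiber, and $J$ generates its sheaf. So the elements of $J$ are regular on the punctured spectrum of $A$ and have no common zero there. As $A$ is normal, $J$ is an ideal of $A$ containing a power of $\mathfrak n$. Also $f^e\in J$ and $H'=A[J/f^e]$.

Let $g:U\to\Spec H'$ be the natural morphism. The curves of $S$ are proper and have connected union, so $g$ maps them all to one maximal ideal $M'$. Let $Q_i'$ be the image of the generic point of $E_i$. It lies over $\mathfrak n$, and $Q'_i\subseteq M'$ because $E_i$ meets a curve of $S$. Since $Z\cdot E_i>0$, the morphism $\varphi$ is not constant on $E_i$, and so $Q'_i\ne M'$. Thus $Q_i'$ has height one by (2.2). The DVR $H'_{Q'_i}$ is dominated by the local ring of $X$ at the generic point of $E_i$, and hence equals it. So $Q'_1,\dots,Q'_n$ are distinct.
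\end{proof}

\section{Passage to the completion}

Throughout this section $\dim D=2$ and $R=\widehat D$. The ring $R$ need not be reduced or irreducible, but it is Cohen--Macaulay because $D$ is. Let $\mathfrak p_1,\dots,\mathfrak p_s$ be its minimal primes, and let $A_j$ be the integral closure of $R/\mathfrak p_j$. Each $A_j$ is a two-dimensional complete normal local domain that is finite over $R$. By flatness, $D\to A_j$ is injective. Let $\Gamma_j$ be the graph of a good resolution of $(A_j,f)$.

Put $A=A_1\times\cdots\times A_s$. Let $c$ be the number of height one primes of $A$ that have the same contraction to $R$ as some other prime of $A$. This number is finite. Indeed, these contractions lie in the support of the finite $R$-module $A/R_{\rm red}$, which has dimension at most one. If $D$ is analytically normal, then $A=R$ and $c=0$.

\begin{thm}\label{general}
With this notation,
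$$\val(D,f)\le\max\{1,c\}\cdot\max_{1\le j\le s}\beta(\Gamma_j).$$
\end{thm}

\begin{proof}
Let $H=\overline B$ be a model of $(D,f)$, where $B$ is a finitely generated $D$-subalgebra of $D_f$. By Proposition~\ref{reduction} it suffices to bound $t(H,M)$, and we may assume that $M$ has height two. Let $H_j$ be the integral closure of $A_j[B]$. It is a model of $(A_j,f)$ and contains $H$.

Let $\Lambda$ be the completion of $H_M$. By (2.2), it is a two-dimensional Cohen--Macaulay local ring whose residue field is finite over $k$, and $D\to H_M$ extends to a map $R\to\Lambda$. For a minimal prime $\q$ of $\Lambda$, let $\Lambda(\q)$ be the integral closure of $\Lambda/\q$. This is a two-dimensional complete local domain, and $H\to\Lambda(\q)$ is injective by flatness.

\smallskip
{\it Step 1: each $\q$ determines a prime of some $H_j$.} We claim that the kernel $K$ of $R\to\Lambda/\q$ is a minimal prime. If not, then $\dim R/K=1$, since $f\notin K$. As $B\subseteq D_f$, the subring $\Omega$ of $\Lambda/\q$ generated by $R/K$ and $B$ is a finitely generated overring of $R/K$. So it is Noetherian of dimension at most one.

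Since $H$ is integral over $B$, the prime $M$ is minimal over $(M\cap B)H$. Hence the contraction $N$ to $\Omega$ of the maximal ideal of $\Lambda/\q$ generates an ideal primary for that maximal ideal. This gives $2=\dim\Lambda/\q\le\dim\Omega_N\le1$, a contradiction.

Thus $K=\mathfrak p_j$ for some $j$. Because $\Lambda(\q)$ is integrally closed, the inclusion $R/\mathfrak p_j\subseteq\Lambda(\q)$ extends to $A_j$ and then to $H_j$, compatibly with $H\subseteq\Lambda(\q)$. Let $y(\q)\in\Spec H_j$ be the contraction of the maximal ideal of $\Lambda(\q)$. It lies over $M$. Let $Y$ be the set of all the $y(\q)$, taken in the disjoint union of the schemes $\Spec H_j$.

\smallskip
{\it Step 2: $t(H,M)\le|Y|\max_j\beta(\Gamma_j)$.} Let $Q$ be a height one prime of $H$ with $f\in Q\subseteq M$. By faithful flatness some prime of $\Lambda$ lies over $Q$. It contains a minimal prime $\q$, so some prime of $\Lambda(\q)$ lies over $Q$. Contracting to the corresponding $H_j$ gives a prime $Q'\subseteq y(\q)$ with $Q'\cap H=Q$. Then $f\in Q'$ and $Q'\ne y(\q)$, so $Q'$ has height one. Different primes $Q$ give different primes $Q'$. The inequality now follows from Proposition~\ref{upper}, applied at each point of $Y$.

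\smallskip
{\it Step 3: $|Y|\le\max\{1,c\}$.} Suppose $|Y|\ge2$, and fix $y\in Y$. A Noetherian local ring of depth at least two has connected punctured spectrum \cite{Har62}. So there are minimal primes $\q,\q'$ of $\Lambda$ with $y(\q)=y\ne y(\q')$ that lie in a common nonmaximal prime $\fP$. Note that $\dim\Lambda/\fP=1$.

We first show that $\m\not\subseteq\fP$. Otherwise $Q=\fP\cap H$ is a height one prime over $\m$. By (2.2), $H/Q$ is a finitely generated domain over $k$, so the completion $\Lambda/Q\Lambda$ of its local ring at $M$ is reduced. This completion has dimension one, so $\fP$ is minimal over $Q\Lambda$ and $\fP\Lambda_\fP=Q\Lambda_\fP$. The latter ideal is principal because $H_Q$ is a DVR. Hence $\Lambda_\fP$ is a DVR, which is impossible since it has two minimal primes.

It follows that $\Lambda/(\fP+\m\Lambda)$ has finite length over $R$. So $\Lambda/\fP$ is a finite $R$-module \cite[Theorem 8.4]{Mat}, and the contraction $P$ of $\fP$ to $R$ satisfies $\dim R/P=1$. Choose primes of $\Lambda(\q)$ and $\Lambda(\q')$ over $\fP$, and let $P_1$ and $P_2$ be their contractions to $A$. Both lie over $P$, so both have height one.

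We claim that $P_1$ determines $y$. Regard $P_1$ as a prime of the relevant factor $A_j$. As $(A_j)_{P_1}$ is a DVR, at most one prime $Q_1$ of $H_j$ lies over $P_1$. By construction $Q_1$ exists and $Q_1\subseteq y$. The inclusion is strict because $\m\not\subseteq Q_1$. Now $H_j/Q_1$ is an overring of the one-dimensional complete local domain $A_j/P_1$. The only valuation overring of $A_j/P_1$ other than its quotient field is its integral closure, a DVR. So $H_j/Q_1$ has at most one nonzero prime, and $y$ is the unique prime of $H_j$ properly containing $Q_1$. This proves the claim.

In the same way $P_2$ determines $y(\q')$. Hence $P_1\ne P_2$, and $P_1$ is one of the primes counted by $c$. Every $y\in Y$ is thus determined by one of these $c$ primes, and $|Y|\le c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exact}]
Here $A=R$ and $c=0$. Proposition~\ref{reduction} and Theorem~\ref{general} give
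$$\fib(D,f)\le\val(D,f)\le\beta(\Gamma).$$
Apply Proposition~\ref{lower} to $R$, obtaining $e$, $J$ and $H'=R[J/f^e]$. Since $J$ contains a power of $\m R$, we have $J=IR$ with $I=J\cap D$. Put $H=D[I/f^e]$. By flatness, $H\otimes_DR$ is a subring of $R_f$, and this subring is $H'$. So $H'$ is faithfully flat over $H$. Consequently $H$ is integrally closed, and it is a model of $(D,f)$.

Also $H/\m H\cong H'/\m H'$. Hence some maximal ideal of $H$ properly contains $\beta(\Gamma)$ distinct primes lying over $\m$. These have height one by (2.2). Thus $\fib(D,f)\ge\beta(\Gamma)$. The remaining assertions are Lemma~\ref{betti}.
\end{proof}

\section{Regular local rings and rational singularities}

Let $X$ be a good resolution of $(A,f)$ as in (2.3), and let $p_g$ be the length of $H^1(X,\cO_X)$. The singularity is rational if $p_g=0$, as is the case when $A$ is regular \cite[\S1]{Lip69}. The next inequality is well known over algebraically closed fields. We check it over an arbitrary residue field.

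\begin{lem}\label{genus}
We have $b\le p_g$.
\end{lem}

\begin{proof}
We may assume $b\ge1$. Let $W$ be the reduced closed fiber, and let $\kappa$ be the residue field of $A$. The fibers of $X\to\Spec A$ have dimension at most one, so $H^1(X,\cO_X)$ maps onto $H^1(W,\cO_W)$. There is an exact sequence
$$0\to\cO_W\to\bigoplus_E\cO_E\to\bigoplus_x\kappa(x)\to0,$$
where $E$ runs over the vertices and $x$ over the edges of $\Gamma-\infty$. Writing $\kappa_E$ for the field $H^0(E,\cO_E)$, we obtain
$$p_g\ge1+\sum_x[\kappa(x):\kappa]-\sum_E[\kappa_E:\kappa].$$
Choose a spanning tree of $\Gamma-\infty$ and an edge outside it, and root the tree at an end of that edge. Assign this edge to the root, and assign to every other vertex the tree edge leading to its parent. Distinct vertices receive distinct edges, and $b-1$ edges are left over. Since $\kappa_E$ embeds in $\kappa(x)$ whenever $x\in E$, the right side is at least $b$.
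\end{proof}

With Theorem~\ref{exact}, the lemma gives $r\le\val(D,f)\le r+p_g$ for every two-dimensional analytically normal $D$, where $p_g$ is computed for $\widehat D$.

\begin{proof}[Proof of Corollary~\ref{regular}]
In this case $\widehat D$ is normal and $p_g=0$, so $b=0$. Theorem~\ref{exact} gives $\val(D,f)=\fib(D,f)=r$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{global}]
Choose $0\ne f\in D$ with $B\subseteq D_f$. The ring $D'=\overline D$ is Noetherian \cite[(33.12)]{Nagata}, and $D'\subseteq H\subseteq\overline B\subseteq D'_f$. It is enough to prove the statement with $D'_f$ in place of $\overline B$.

Let $P=M\cap D'$. If $f\notin P$, then $H_M=(D'_f)_M$. If $P$ has height at most one, then $H_M$ is a valuation ring. In both cases one valuation ring suffices. Otherwise $H_M$ is a localization of an integrally closed ring between $D'_P$ and $(D'_P)_f$. So $\val(D'_P,f)$ valuation rings suffice, and this number is finite by Theorem~\ref{general}.

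If $D$ is excellent, then so is $D'$, and the singular loci of $D'$ and $D'/\sqrt{fD'}$ are finite. For every height two prime $P$ that contains $f$ and lies outside these loci, $D'_P$ is regular and $f$ is a unit times a power of a regular parameter. Then $\val(D'_P,f)=1$ by Corollary~\ref{regular}. So the numbers $\val(D'_P,f)$ are bounded.
\end{proof}

Our examples are superisolated singularities in the sense of Luengo \cite{Luengo}. Let $G=G_d+G_{d+1}+\cdots\in\mathbb C[[x,y,z]]$, with $G_i$ homogeneous of degree $i$. Suppose that the plane curve $G_d=0$ is reduced and that $G_{d+1}$ vanishes at none of its singular points. Then the blow-up of the maximal ideal of $D=\mathbb C[[x,y,z]]/(G)$ is regular. At smooth points of the curve this holds because the curve is the exceptional Cartier divisor. At singular points it holds because the local equation has a nonzero linear term in the exceptional coordinate. In particular $D$ is an isolated hypersurface singularity, and so is normal.

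\begin{example}\label{example}
For $n\ge2$, let
$$D=\mathbb C[[x,y,z]]\big/\bigl(z(y^n-x^n)+x^{n+2}+z^{n+2}+y^{n+3}\bigr),\qquad f=z.$$
Then $D/fD=\mathbb C[[x,y]]/(x^{n+2}+y^{n+3})$ is a domain, so $f$ is prime and $r=1$. We show that $\val(D,f)=\fib(D,f)=n$.

The tangent cone consists of the line $L:z=0$ and $n$ lines $L_1,\dots,L_n$ through $p=[0:0:1]$. Its singular points are $p$ and the points $[1:\zeta:0]$ with $\zeta^n=1$, and $x^{n+2}+z^{n+2}$ vanishes at none of them. Blow up the maximal ideal and then $p$, and let $L_0$ be the curve over $p$. The exceptional curves now have simple normal crossings. Their dual graph is the complete bipartite graph with parts $\{L_0,L\}$ and $\{L_1,\dots,L_n\}$.

The strict transform of $f$ meets the closed fiber only at $[0:1:0]$, which lies on $L$ alone. The remaining blow-ups therefore attach a tree at $L$, and $b=n-1$. Separating $L_0$ from the other vertices gives a bond of size $n=r+b$. So $\beta(\Gamma)=n$.
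\end{example}

\begin{example}
The upper bound $r+b$ is not always attained. Let $D=\mathbb C[[x,y,z]]/(xyz+x^3+y^3+z^4)$ and $f=z$. The tangent cone is an irreducible nodal cubic, which the line $z=0$ meets in three distinct points. Blowing up the maximal ideal and then the node gives a good resolution. In its graph the cubic is joined to $\infty$ by three edges and to the only other vertex by two. So $r=3$ and $b=1$, while $\val(D,f)=\fib(D,f)=3$.
\end{example}

\section{Rings of higher dimension}

It remains to show that no bound exists beyond dimension two.

\begin{prop}\label{higher}
If $\dim D\ge3$, then $\fib(D,f)=\infty$.
\end{prop}

\begin{proof}
Fix $n\ge2$. Extend $f$ to a system of parameters $f,x_2,\dots,x_d$, and let $B=D[x_2/f,\dots,x_d/f]$. Parameters are analytically independent \cite[Theorem 14.5]{Mat}, so $B/\m B$ is the polynomial ring $k[T_2,\dots,T_d]$. Choose a prime $P$ of $\overline B$ over $\m B$. Then $\overline B/P$ is a domain integral over this polynomial ring. Choose a maximal ideal $N\supseteq P$ of $\overline B$ lying over $(T_2,\dots,T_d)$.

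Since $d\ge3$, Going Down gives primes $Q_1,\dots,Q_n$ of $\overline B$ with $P\subseteq Q_i\subsetneq N$, where $Q_i$ lies over $(T_2-T_3^i)$. These primes are pairwise incomparable. So for each $i$ we may choose
$$h_i\in\Bigl(\bigcap_{j\ne i}Q_j\Bigr)\setminus Q_i ,$$
and then $h_i\in N$. Let $H\subseteq\overline B$ be the integral closure of the $D$-algebra generated by the elements $h_ih_j$ for $i\ne j$ and $x_l^2/f$ for $2\le l\le d$. This is a model of $(D,f)$. Put $M=N\cap H$.

All the listed generators lie in every $Q_i$. Hence $H/(Q_i\cap H)$ is integral over $k$ and is a field. It follows that $Q_i\cap H=M$ for every $i$, and that $M$ is maximal.

We claim that $h_i\notin H_M$. Suppose $uh_i\in H$ with $u\in H\setminus M$. Then $uh_i\in N\cap H=M\subseteq Q_i$. This is impossible, since neither $u$ nor $h_i$ lies in $Q_i$.

As $h_i\in D_f$, equation \eqref{krull} gives a height one prime $P_i$ of $H$ with $f\in P_i\subseteq M$ and $h_i\notin H_{P_i}$. If $P_i=P_j$ with $i\ne j$, then $h_ih_j\in H$ has negative value at this prime, which is absurd. So $P_1,\dots,P_n$ are distinct. Each contains $f$ and the elements $x_l^2=f\cdot(x_l^2/f)$, and hence lies over $\m$. Thus $\fib(D,f)\ge n$.
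\end{proof}

\begin{proof}[Proof of Theorem~\ref{finite}]
Proposition~\ref{reduction} shows that (1) implies (2), and Proposition~\ref{higher} shows that (2) implies (3). If $\dim D=1$, then $D$ is a DVR and $\val(D,f)=1$. If $\dim D=2$, then $\val(D,f)$ is finite by Theorem~\ref{general}. So (3) implies (1).
\end{proof}

\end{document}
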